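\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\rr{{\mathbb R}}\def\cc{{\mathbb C}}\def\nn{{\mathbb N}}
\def\i{{\rm i}}\def\e{{\rm e}}\def\d{{\rm d}}
\def\ch{{\mathfrak h}}\def\cH{{\mathcal H}}\def\cD{{\mathcal D}}
\def\cY{{\mathcal Y}}\def\cQ{{\mathcal Q}}\def\cW{{\mathcal W}}
\def\cS{{\mathcal S}}\def\sa{{\mathsf a}}\def\one{{\mathbf 1}}
\def\x{\langle x\rangle}\def\dG{{\rm d}\Gamma}
\def\lc{\lambda_{\rm c}}\def\OpS{{\rm Op}\,S}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
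\title[Charged $P(\varphi)_2$ models in strong potentials]{Spectral and scattering theory of charged $P(\varphi)_2$ models in strong electrostatic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space-cutoff charged $P(\varphi)_2$ Hamiltonian $H$ with cutoff $g$ in an electrostatic potential $\lambda V$. G\'erard proved asymptotic completeness for small $\lambda$ and short-range $V$. We show that $H$ is essentially selfadjoint for every $\lambda$. It is bounded below if and only if $|\lambda|<\lc$, where $\lc$ is the critical coupling of a linear Dirichlet problem outside $\supp g$. In this whole range we prove the HVZ theorem and asymptotic completeness, for potentials with arbitrarily slow power decay. If $\supp V\subset\supp g$, every $\lambda$ is allowed. For gauge invariant interactions, completeness persists up to a second threshold $\lambda_*\geq\lc$. Finally we give a classical criterion for the failure of completeness, which shows that neither threshold can be increased in general.
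\end{abstract}
\maketitle

\section{Introduction}
\subsection{Charged fields in an electrostatic potential}\label{s:model}
The non-linear Klein-Gordon equation
\[
(\partial_t+\i\lambda V(x))^2\phi+(-\partial_x^2+m^2)\phi+g(x)\nabla P(\phi)=0,\qquad x\in\rr,
\]
for a field with values in $\cc\simeq\rr^2$ and mass $m>0$, is quantized in the free Fock representation by the Hamiltonian
\[
H(\lambda V)=H_0+Q(\lambda V)+H_I .
\]
Here $H_0=\dG(\epsilon)$, $\epsilon=(-\partial_x^2+m^2)^{1/2}$, and
\[
Q(v)=\int v(x)\big(\pi_1(x)\varphi_2(x)-\pi_2(x)\varphi_1(x)\big)\d x,\qquad
H_I=\int g(x):\!P(\varphi_1(x),\varphi_2(x))\!:\d x .
\]
Our hypotheses are the following.
\begin{itemize}
\item $P$ is a real polynomial of degree $2n\geq4$, whose homogeneous part of degree $2n$ is strictly positive outside the origin.
\item $g\geq0$, $g\neq0$, and $\x^sg\in L^2(\rr)$ for some $s>1$.
\item $V$ is real and belongs to the symbol class $S^{-\mu}(\rr)$ for some $\mu>0$.
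\end{itemize}

G\'erard \cite{G} constructed this Hamiltonian for $|\lambda|<\lambda_{\rm quant}$, where
\[
\lambda_{\rm quant}^{-1}=\tfrac12\|\epsilon^{-1}V+V\epsilon^{-1}\|+m^{-1}\|\epsilon^{-1/2}[V,\epsilon]\epsilon^{-1/2}\|_{\rm HS}.
\]
For these couplings and $\mu>1$ he proved the HVZ theorem and asymptotic completeness. We know of no later extension of this range. The model without potential goes back to Derezi\'nski and G\'erard \cite{DG}, and variable metrics are treated in \cite{GP2}.

The constant $\lambda_{\rm quant}$ is at most $\lambda_{\rm cl}:=\|V\epsilon^{-1}\|^{-1}$, the coupling at which the energy of the \emph{linear} equation ceases to be positive. In stronger potentials the linear field has no ground state and may have complex frequencies \cite{SSW}. It is an old idea in physics that a self-interaction can restore stability \cite{Mi,KR}. We determine exactly when this happens for charged $P(\varphi)_2$ models, and what becomes of the scattering theory.

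\subsection{Results}
Let $\supp g$ be the support of the measure $g\,\d x$, and set
\begin{equation}\label{lc}
Z:=\rr\setminus\supp g,\qquad
\lc^2:=\inf\Big\{\int |u'|^2+m^2|u|^2\ :\ u\in H^1_0(Z),\ \int V^2|u|^2=1\Big\}.
\end{equation}
This constant depends neither on $P$ nor on the size of $g$. It is infinite exactly when $\supp V\subset\supp g$, for example when $g>0$ everywhere. For $V\neq0$ one has $\lambda_{\rm quant}\leq\lambda_{\rm cl}<\lc$ (Remark \ref{r:compare}).

Our first result (Thm.\ \ref{t:sa}) is that $H=H(\lambda V)$ is essentially selfadjoint for all $\lambda$, and that
\[
H\text{ is bounded below if }|\lambda|<\lc,\qquad \sigma(H)=\rr\ \text{ if }|\lambda|\geq\lc .
\]

The main result (Thm.\ \ref{t:main}) is that \emph{for all $|\lambda|<\lc$, that is whenever $H$ is bounded below, and for all $\mu>0$,
\[
\sigma_{\rm ess}(H)=[\inf\sigma(H)+m,+\infty[\,,
\]
and the wave operators are asymptotically complete.}

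If $P$ is \emph{gauge invariant}, i.e.\ invariant under rotations of $\rr^2$, completeness holds for $|\lambda|<\lambda_*$ (Thm.\ \ref{t:gauge}). The constant $\lambda_*\geq\lc$ is defined in (\ref{lstar}). The inequality is strict if $V\geq0$ and $\lc<\infty$, so this covers Hamiltonians which are unbounded below.

Completeness does not hold for all couplings. It fails if $|\lambda|\geq\lc$ and all standing waves of the linear Dirichlet problem in $Z$ have positive energy (Thm.\ \ref{t:fail}). We give two applications (Cor.\ \ref{c:sharp}). For an odd potential supported in a gap of $\supp g$, completeness fails immediately above $\lc$. For a Coulomb potential outside a long enough interval $\supp g$, and gauge invariant $P$, it fails for all $|\lambda|>\lambda_*$ outside a discrete set. We do not decide the general case of a potential beyond the threshold which has standing waves of non-positive energy.

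As in \cite{G}, the last step in the proof of completeness is the abstract theorem of G\'erard and Panati \cite{GP}. To reach it we borrow a large mass term from the interaction. We then prove the higher order estimates by a continuity method which needs no smallness. Finally a Bogoliubov transformation removes the slowly decaying pair creation term. The negative results rest on a virial argument, with an observable localized in $Z$.

\subsection{Notation}
We set $\ch=L^2(\rr;\cc^2)$ and $\cH=\Gamma_{\rm s}(\ch)$, with vacuum $\Omega$ and number operator $N$. The Segal fields and Weyl operators are $\phi(F)=2^{-1/2}(a^*(F)+a(F))$ and $W(F)=\e^{\i\phi(F)}$. If $e_1,e_2$ is the canonical basis of $\cc^2$, then
\[
\varphi_i(x)=\phi(\epsilon^{-1/2}\delta_xe_i),\qquad \pi_i(x)=\phi(\i\epsilon^{1/2}\delta_xe_i),
\]
and $\varphi_i(f),\pi_i(f)$ are the fields smeared with a real function $f$. For $p\in\rr$, $\cH_p$ is the Hilbert space with norm $\|\psi\|_p=\|(N+1)^p\psi\|$. We put
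\[
\cH_\infty=\textstyle\bigcap_p\cH_p,\qquad \cD=\{\psi\in\Dom H_0:\ H_0\psi\in\cH_\infty\}\subset\cH_\infty .
\]
A Wick polynomial of degree $r$ with $L^2$ kernels is bounded from $\cH_{p+r/2}$ to $\cH_p$. This applies to $H_I$.

The class $S^p(\rr)$ is defined by $|f^{(j)}(x)|\leq C_j\x^{p-j}$. We write $\OpS^{p,q}$ for the pseudodifferential operators whose symbols satisfy $|\partial_x^j\partial_k^lb|\leq C_{jl}\x^{p-j}\langle k\rangle^{q-l}$. Orders add in products, and a commutator of scalar operators gains one unit in both orders. These operators are bounded if $p,q\leq0$, compact if $p,q<0$, and Hilbert-Schmidt if $p,q<-\frac12$.

\section{The Klein-Gordon equation outside the interaction region}
\subsection{Stable potentials}
It is convenient to allow a constant at infinity. A real potential $v$ is \emph{admissible} if $v-v_\infty\in S^{-\mu}(\rr)$ for some $\mu>0$ and some constant $v_\infty$ with $|v_\infty|<m$. All potentials below are admissible.

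Let $\cY=H^1(\rr)\oplus L^2(\rr)$, with elements $y=(\varphi,\pi)$, where $\varphi=\varphi_1+\i\varphi_2$ and $\pi=\pi_1+\i\pi_2$. The linear energy is
\[
h_v(y)=\tfrac12\|\pi-\i v\varphi\|^2+\tfrac12\ell_v(\varphi),\qquad \ell_v(u):=\|\epsilon u\|^2-\|vu\|^2 .
\]
A quadratic form on $\cY$ is \emph{coercive} if it dominates $\delta h_0$ for some $\delta>0$. The form $h_{v_\infty}\geq(1-|v_\infty|/m)h_0$ is coercive, and $h_v-h_{v_\infty}$ is compact. In dimension one, $H^1_0(Z)$ is the space of $u\in H^1(\rr)$ vanishing on $\supp g$, or equivalently such that $\int g|u|^2=0$.

\begin{definition}
The potential $v$ is \emph{stable} if $\ell_v(u)>0$ for all $u\in H^1_0(Z)\setminus\{0\}$.
\end{definition}

Since $V:H^1\to L^2$ is compact, the infimum in (\ref{lc}) is attained when it is finite. Hence
\begin{equation}\label{stab}
\lambda V\text{ is stable}\iff|\lambda|<\lc .
\end{equation}
We also set
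\begin{equation}\label{lstar}
\lambda_*:=\sup\{\lambda\geq0:\ \lambda V-\nu\text{ is stable for some }\nu\in\,]-m,m[\,\}\geq\lc .
\end{equation}
If $v$ is stable, so is $\theta v$ for $|\theta|\leq1$. Thus for every $|\lambda|<\lambda_*$ some $\lambda V-\nu$ is stable. If $V\geq0$ on $Z$ and $\lc<\infty$, then for $\lambda\geq\lc$, small $\nu>0$ and $u\in H^1_0(Z)$,
\[
\|(\lambda V-\nu)u\|^2\leq\Big(\frac{\lambda^2-2\lambda\nu/\|V\|_\infty}{\lc^2}+\frac{\nu^2}{m^2}\Big)\|\epsilon u\|^2 .
\]
The bracket is less than $1$ at $\lambda=\lc$, so $\lambda_*>\lc$ in this case.

\begin{lemma}\label{l:pen}
Let $h$ be the sum of a bounded coercive form and a compact form on $\cY$, and let $0\leq p_1\leq p_2\leq\cdots$ be bounded forms. Assume that $h(y)>0$ whenever $y\neq0$ and $\sup_jp_j(y)<\infty$. Then $h+p_j$ is coercive for large $j$.
\end{lemma}
\begin{proof}
Otherwise there are unit vectors $y_j$ with $(h+p_j)(y_j)\leq1/j$. Along a subsequence $y_j\to y$ weakly, and $h(y)\leq0$ by weak lower semicontinuity. We have $y\neq0$, since $y=0$ would give $\liminf h(y_j)>0$. Finally $p_i(y)\leq\liminf_jp_j(y_j)\leq\|h\|$ for every $i$, a contradiction.
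\end{proof}

\begin{lemma}\label{l:unb}
If $v$ is not stable, then ${\mathcal E}(\varphi)=\frac12\ell_v(\varphi)+\int gP(\varphi)$ is unbounded below on the Schwartz space.
\end{lemma}
\begin{proof}
Let $0\neq u\in H^1_0(Z)$ with $\ell_v(u)\leq0$. Then $(\epsilon^2-v^2)u\neq0$ in $H^{-1}(\rr)$, because a non-zero solution of this ODE has isolated zeros, while $\supp g$ has positive measure. Choose $w\in H^1(\rr)$ with $\re\ell_v(u,w)<0$. As $u=0$ on $\supp g$,
\[
{\mathcal E}(tu+w)=\tfrac12t^2\ell_v(u)+t\re\ell_v(u,w)+{\mathcal E}(w)\to-\infty,\qquad t\to+\infty .
\]
Since $g\in L^1$, ${\mathcal E}$ is continuous on $H^1(\rr)$, and we conclude by density.
\end{proof}

\subsection{Standing waves}
On $\cY_Z=H^1_0(Z)\oplus L^2(Z)$ consider the group $r_t=\e^{tX}$, where
\[
X(\varphi,\pi)=(\pi-\i v\varphi,\ \varphi''-m^2\varphi-\i v\pi)
\]
with Dirichlet conditions. It is well defined, as $v$ gives a bounded perturbation of the generator for $v=0$. A \emph{standing wave} is a pair $(E,u)$ with $E\in\rr$, $0\neq u\in H^1_0(Z)$ and
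\[
-u''+m^2u=(E-v)^2u\quad\text{in }Z .
\]
The non-zero solutions of $Xy=-\i Ey$ are the corresponding vectors $y=(u,-\i(E-v)u)$. Their energy is
\begin{equation}\label{en}
h_v(y)=\tfrac12E^2\|u\|^2+\tfrac12\ell_v(u)=E\int(E-v)|u|^2 .
\end{equation}
We will use the following condition, which does not restrict non-real frequencies:
\begin{center}
(SW)\qquad every standing wave has strictly positive energy.
\end{center}

A \emph{test functional} is $l(y)=\int f_1\varphi+f_2\pi$ with $f_1,f_2\in C_0^\infty(Z)$. Its time derivative $\dot l=l\circ X$ is again a test functional. The next statement is a variant of the Kalman-Yakubovich-Popov lemma. Its proof by separation is modelled on the finite dimensional one, see \cite{Ra}.

\begin{proposition}\label{p:lyap}
Assume (SW). Then there are finitely many test functionals $l_j$ and real numbers $c_j$ such that $h_v+\sum_j2c_j\re(\overline{l_j}\,\dot l_j)$ is coercive on $\cY_Z$.
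\end{proposition}
\begin{proof}
Equip $\cY_Z$ with the Hermitian scalar product defined by $h_{v_\infty}$. Then $h_v$ is the form of $\one+T$, with $T$ compact. We identify functionals with vectors, so that $\dot l=X^*l$. In terms of $(f_1,f_2)$, $\Dom X^*$ is $L^2(Z)\oplus H^1_0(Z)$. Hence the test functionals form a core for $X^*$.

In the real Banach space of compact selfadjoint operators, let ${\mathcal L}$ be the span of the operators $|l)(\dot l|+|\dot l)(l|$. Let ${\mathcal C}$ be the non-empty open convex set of those $B$ for which $\inf\sigma(\one+T+B)>0$. We must show that ${\mathcal L}\cap{\mathcal C}\neq\emptyset$.

If not, the Hahn-Banach theorem gives a selfadjoint trace class operator $\varrho\neq0$ with $\Tr\varrho B=0$ on ${\mathcal L}$ and $\Tr\varrho B>0$ on ${\mathcal C}$. Since ${\mathcal C}$ is stable under addition of positive operators, $\varrho\geq0$. Taking $B=-T-(1-j^{-1})\Pi_j$, with finite rank projections $\Pi_j\nearrow\one$, we get
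\begin{equation}\label{tr}
\Tr\varrho(\one+T)\leq0 .
\end{equation}
The condition on ${\mathcal L}$ gives $\re(l|\varrho X^*l)=0$ for all $l\in\Dom X^*$, hence $r_t\varrho r_t^*=\varrho$. Therefore $r_{t-t'}\varrho=r_t\varrho r_{t'}^*$, and $t\mapsto r_t\varrho$ is of positive type. By Bochner's theorem it is the Fourier transform of a positive operator valued measure of total mass $\varrho$. Taking the density of this measure with respect to its trace $\gamma\neq0$, we obtain
\[
r_t\varrho=\int\e^{-\i Et}\varrho_E\,\d\gamma(E),\qquad\varrho_E\geq0,\quad\Tr\varrho_E=1 .
\]
Apply $r_{t'}$ to both sides. By uniqueness of Fourier transforms, for $\gamma$-a.e.\ $E$ we have $r_{t'}\varrho_E=\e^{-\i Et'}\varrho_E$ for all rational $t'$, hence for all $t'$. So the non-zero vectors in the range of $\varrho_E$ are standing waves, and $\Tr\varrho_E(\one+T)>0$ by (SW). This contradicts (\ref{tr}).
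\end{proof}

\subsection{Two examples}
The mechanism of the first example is familiar for a linear field on an interval in a constant electric field \cite{AW,SZ}.

\begin{lemma}\label{l:odd}
Let $I=\,]-d,d[$ be a connected component of $Z$, and let $V\in C_0^\infty(I)$ be odd and non-zero. Then $\lc<\infty$, and there is $\delta>0$ such that $\lambda V$ satisfies (SW) for $\lc<|\lambda|<\lc+\delta$.
\end{lemma}
\begin{proof}
Clearly $\lc<\infty$. Let $e_1(\lambda,E)<e_2(\lambda,E)$ be the first two Dirichlet eigenvalues of $-\partial_x^2+m^2-(E-\lambda V)^2$ on $I$. Then $e_1(\pm\lc,0)=0$, with an even normalized eigenfunction $u_0$. Testing with $u_0$ gives, for $|\lambda|>\lc$ and all $E$,
\[
e_1(\lambda,E)\leq-(\lambda^2-\lc^2)\|Vu_0\|^2-E^2<0 .
\]
Suppose a standing wave $(E,u)$ has non-positive energy. By (\ref{en}) and $\ell_{\lc V}(u)\geq0$, we have $E^2\leq(\lambda^2-\lc^2)\|V\|_\infty^2$. For small $\delta$ this implies $e_2(\lambda,E)>0$, so $u=0$ on $I$. But then $Vu=0$ and the energy is positive.
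\end{proof}

\begin{lemma}\label{l:coul}
Let $\supp g=[-d,d]$ with $md\geq1$, and let $V(x)=|x|^{-1}$ for $|x|\geq d$. Then $2\leq\lambda_*<\infty$. There is a discrete set $\Lambda\subset\,]0,\infty[$ such that, if $|\lambda|\geq2$ and $|\lambda|\notin\Lambda$, then $\lambda V-\nu$ satisfies (SW) for some $|\nu|<m$.
\end{lemma}
\begin{proof}
For $0\leq\lambda<2$ and $\nu=\lambda/2d$ we have $|\lambda V-\nu|\leq\nu<m$ on $Z$, so $\lambda_*\geq2$. Testing with a fixed $u$ shows that $\lambda_*<\infty$. By symmetry it suffices to consider $\lambda\geq2$ and real standing waves $(E,u)$ of $\lambda V$ on $]d,\infty[$. We claim that
\begin{equation}\label{charge}
E\leq m,\qquad\int(E-\lambda/x)u^2\d x<0 .
\end{equation}
If $E>m$, the function $u'^2+((E-\lambda/x)^2-m^2)u^2$ is positive, increasing and integrable near infinity, which is impossible. If $E\leq0$ the claim is obvious. If $0<E\leq m$, use the variable $\xi=Ex/\lambda$. The equation becomes
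\[
u_{\xi\xi}=qu,\qquad q(\xi)\geq\lambda^2(2\xi-1)\xi^{-2}.
\]
At every point $\xi\geq\frac12$ of the closed half-line we have $uu_\xi=-\int_\xi^\infty(u_\xi^2+qu^2)<0$. So the endpoint $Ed/\lambda$ is less than $\frac12$, and up to a sign $u$ is positive and decreasing on $[\frac12,\infty[$. For $\xi\geq1$ we have $q\geq\frac{15}4\xi^{-2}$, and the maximum principle gives
\begin{equation}\label{tail}
u(\xi)\leq u(1)\xi^{-3/2},\qquad\xi\geq1 .
\end{equation}
Now (\ref{charge}) follows from
\[
\int(1-\xi^{-1})\frac{u^2}{u(1)^2}\d\xi\leq\int_{1/2}^1(1-\xi^{-1})\d\xi+\int_1^\infty(1-\xi^{-1})\xi^{-3}\d\xi=\tfrac23-\ln2<0 .
\]

For $E=m$ the decaying solution is $\sqrt x\,K_\alpha(\sqrt{8m\lambda x})$, where $\alpha^2=1-4\lambda^2$ and $K_\alpha$ is the modified Bessel function. Its value at $x=d$ is analytic in $\lambda>0$, because $K_\alpha$ is entire and even in $\alpha$, and it is positive for $\lambda<\frac12$. Its zeros thus form a discrete set $\Lambda$.

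Let $\lambda\notin\Lambda$, so that $m$ is not a frequency. The frequencies cannot accumulate at $m$ either. Indeed the corresponding normalized waves would be bounded in $H^1$, and precompact in $L^2$ by (\ref{tail}), and a limit point would have frequency $m$. Choose $\nu\in\,]0,m[$ larger than all frequencies. The standing waves of $\lambda V-\nu$ are the pairs $(E-\nu,u)$. Their energy is $(E-\nu)\int(E-\lambda V)|u|^2>0$.
\end{proof}

\section{Quadratic operators and the local charge}
\subsection{Quadratic operators}
For a Hilbert-Schmidt operator $c=c^{\sf T}$ on $\ch$, set
\[
a^*(c)=\sum_{i,j}\int c_{ij}(x,x')a_i^*(x)a_j^*(x')\d x\d x',\quad a(c)=a^*(c)^*,\quad\Pi(c)=\tfrac12(a^*(c)+a(c)).
\]
Let $\cQ$ be the set of operators $B=\dG(b)+\Pi(c)+{\rm const}$, with $b$ bounded and selfadjoint and a real constant. They are bounded from $\cH_{p+1}$ to $\cH_p$, and $\i[B,B']\in\cQ$ if $B,B'\in\cQ$. We call $B$ \emph{regular} if $\epsilon b$ and $\epsilon c$ are Hilbert-Schmidt.

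\begin{lemma}\label{l:group}
Each $A\in\cQ$ is essentially selfadjoint on $\cH_\infty$, and $\e^{\i tA}$ is a $C_0$-group on every $\cH_p$. If $A$ is regular, then $\i[H_0,A]\in\cQ$ and $\e^{\i tA}\cD=\cD$. Moreover, on $\cD$,
\begin{equation}\label{duh}
\e^{-\i tA}L\e^{\i tA}=L+\int_0^t\e^{-\i t'A}\,\i[L,A]\,\e^{\i t'A}\d t'
\end{equation}
for $L=H_0$, for $L=H_I$ and for $L\in\cQ$.
\end{lemma}
\begin{proof}
The first assertion is standard. Finite particle vectors are analytic for $A$, and one applies Gronwall's lemma using $\pm\i[A,N_\delta^{2p}]\leq C_pN_\delta^{2p}$, where $N_\delta=(N+1)(1+\delta N)^{-1}$ and $0<\delta\leq1$. For $L=H_I$ and $L\in\cQ$, (\ref{duh}) follows by differentiation on $\cH_\infty$. Apply it to $L=\dG(\min(\epsilon,\kappa))$ and let $\kappa\to\infty$. If $A$ is regular, the kernels of $\i[L,A]$ converge in Hilbert-Schmidt norm. This gives the remaining assertions.
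\end{proof}

To $y\in\cY$ we associate $z\in\ch$ by $z_i=2^{-1/2}(\epsilon^{1/2}\varphi_i+\i\epsilon^{-1/2}\pi_i)$, so that $h_0(y)=(z|\epsilon z)$. The \emph{symbol} of $H_0+B$ is the quadratic form $(z|(\epsilon+b)z)+\re(z\otimes z|c)$ on $\cY$. Up to the constant in $B$, it is the expectation in the coherent state centered at $y$.

\begin{lemma}\label{l:quad}
If $B\in\cQ$ and the symbol of $H_0+B$ is coercive, then $H_0+B\geq\delta H_0-C$ on $\cD$ for some $\delta>0$.
\end{lemma}
\begin{proof}
We use the following consequence of \cite[Thm.\ 2]{NNS}, see also \cite{BD}. If $t$ is selfadjoint with $\inf\sigma(t)>0$, and $|(z\otimes z|c)|\leq\theta(z|tz)$ for some $\theta<1$, then $\dG(t)+\Pi(c)\geq-\frac12\|t^{-1/2}c\|^2_{\rm HS}$.

Let the symbol dominate $2\delta h_0$, with $\delta<\frac12$, and put $t=(1-\delta)\epsilon+b$. Varying the phase of $z$, we get $|(z\otimes z|c)|\leq(z|tz)-\delta(z|\epsilon z)$. Since $t\leq C\epsilon$, the quoted result applies.
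\end{proof}

\subsection{The local charge}
Let $J=\left[\begin{smallmatrix}0&\i\\-\i&0\end{smallmatrix}\right]$. Expanding the fields as in \cite[Subsect.\ 3.1]{G}, one finds
\begin{equation}\label{Q}
Q(v)=\dG(J(v+\beta))+\Pi(J\rho),
\end{equation}
where
\begin{align*}
\beta&=\tfrac12\epsilon^{-1/2}[\epsilon^{1/2},[\epsilon^{1/2},v]]\epsilon^{-1/2}\in\OpS^{-2-\mu,-2},\\
\rho&=\tfrac12\epsilon^{-1/2}[\epsilon,v]\epsilon^{-1/2}\in\OpS^{-1-\mu,-1}.
\end{align*}
Both $J$ and $\rho$ change sign under transposition. Thus $Q(v)\in\cQ$, and the symbol of $H_0+Q(v)$ is $h_v$. Our one-particle Hamiltonian will be
\[
\omega_v:=\epsilon+Jv\simeq(\epsilon+v)\oplus(\epsilon-v).
\]
By Weyl's theorem, $\sigma_{\rm ess}(\omega_v)=[m-|v_\infty|,+\infty[$.

\section{Charged $P(\varphi)_2$ Hamiltonians at arbitrary coupling}
We use the following known facts about the model without potential \cite[Props.\ 4.1, 4.2]{G}. They hold for every polynomial satisfying the hypothesis of Subsect.\ \ref{s:model}.
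\begin{itemize}
\item $\delta H_0+H_I$ is bounded below for all $\delta>0$.
\item $H_0+H_I$ is essentially selfadjoint on $\Dom H_0\cap\Dom H_I$. Its closure is denoted by $H_1$.
\item If $K=H_1+M_1$ with $M_1$ large, then $K^{-1}$ is bounded from $\cH_p$ to $\cH_{p+1}$ for all $p\in\nn$.
\end{itemize}
We fix $M_1$ so that $K\geq\frac12H_0+1$. If $\psi\in K^{-1}\cH_\infty$, then $\psi\in\cH_\infty$, and testing against $\cD$ gives $H_0\psi=H_1\psi-H_I\psi\in\cH_\infty$. Hence $\cD=K^{-1}\cH_\infty$, and $\cD$ is a core for $H_1$.

\subsection{Lower bounds}
\begin{proposition}\label{p:low}
Let $B\in\cQ$. Assume that the symbol $h$ of $H_0+B$ is the sum of a coercive form and a compact form, and that $h(y)>0$ for all non-zero $y\in H^1_0(Z)\oplus L^2(\rr)$. Then for some $\delta>0$
\begin{equation}\label{coer}
H_0+B+H_I\geq\delta H_0-C\quad\text{on }\cD .
\end{equation}
\end{proposition}
\begin{proof}
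By Lemma \ref{l:pen}, $h+j\int g|\varphi|^2$ is coercive for some $j$. Let $B_j=j\int g:\!\varphi_1^2+\varphi_2^2\!:\d x\in\cQ$. Lemma \ref{l:quad} gives $H_0+B+B_j\geq2\delta H_0-C$. Since $2n\geq4$, the polynomial $P-j|\varphi|^2$ has the same leading part as $P$. Hence $\delta H_0+H_I-B_j$ is bounded below, and we add the two inequalities.
\end{proof}

The next lemma shows that lower order monomials are better than form bounded.

\begin{lemma}\label{l:nelson}
There are $C,\eta>0$ with the following property. Let $Y=\int f(x):\!\varphi(x)^\alpha\!:\d x$, where $\alpha\in\nn^2$, $|\alpha|<2n$ and $|f|\leq g$. Then
\[
|(\psi|Y\psi')|\leq C\tau^{-\eta}\|(K+\tau)^{1/2}\psi\|\,\|K^{1/2}\psi'\|,\qquad\psi,\psi'\in\cD,\quad\tau>0 .
\]
\end{lemma}
\begin{proof}
We may take $f$ real. In the $Q$-space representation, $Y$ and $H_I$ are random variables. Fix $1<r<2n/(2n-1)$. We first show, by Nelson's argument, that uniformly in $f$
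\begin{equation}\label{Yr}
|Y|^r\leq CK .
\end{equation}
Let the subscript $\kappa\geq\e$ denote an ultraviolet cutoff. The variance of $\varphi_\kappa(x)$ is $O(\ln\kappa)$. By the usual kernel estimates and hypercontractivity \cite[Ch.\ V]{Si}, the variable $D_\kappa=|H_I-H_{I,\kappa}|+|Y-Y_\kappa|$ satisfies
\[
\|D_\kappa\|_{L^p}\leq C\|g\|_{L^2}\,p^n\kappa^{-\gamma},\qquad p\geq2,
\]
for some $\gamma>0$. Optimizing Chebyshev's inequality in $p$ gives ${\mathbb P}(D_\kappa>1)\leq C\exp(-c\kappa^{\gamma/n})$.

Put $G_\kappa=\int g|\varphi_\kappa|^{2n}$. Undoing the Wick ordering, and using $g\in L^1$ and H\"older's inequality, we get
\[
H_{I,\kappa}\geq cG_\kappa-C(\ln\kappa)^n,\qquad|Y_\kappa|\leq CG_\kappa^{1-1/2n}+C(\ln\kappa)^n .
\]
By the choice of $r$, the variable $F=H_I-|Y|^r$ is therefore at least $-C(\ln\kappa)^{2n}$ on $\{D_\kappa\leq1\}$. It follows that $\e^{-F}$ is bounded in every $L^p$, $p<\infty$, uniformly in $f$. By the Nelson-Segal theorem (see \cite{Si} or \cite[Sect.\ 2]{GP2}), $H_0+F$ has a lower bound depending only on $m$ and on one such norm. This proves (\ref{Yr}).

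With $\eta=1-1/r$ we have $|Y|^{2-r}\leq\tau^{-2\eta}(|Y|^r+\tau)$. The lemma now follows from (\ref{Yr}) and $|(\psi|Y\psi')|\leq\||Y|^{1-r/2}\psi\|\,\||Y|^{r/2}\psi'\|$.
\end{proof}

\subsection{Higher order estimates}
We combine Rosen's pull-through method \cite{Ro} with the method of continuity.

\begin{proposition}\label{p:hoe}
Let $B\in\cQ$ satisfy (\ref{coer}). Then $H_1+B$ is selfadjoint on $\Dom H_1$ and essentially selfadjoint on $\cD$. For large $M$, $(H_1+B+M)^{-1}$ is bounded from $\cH_p$ to $\cH_{p+1}$ for all $p\in\nn$.
\end{proposition}
\begin{proof}
We have $\pm B\leq C(H_0+1)$. So after adding a constant to $B$, (\ref{coer}) gives $K+B\geq\delta K$ on $\cD$, with a new $\delta\in\,]0,1]$. Then $L=K+\theta B\geq\delta K$ for all $\theta\in[0,1]$. We claim that, uniformly in $\theta$,
\begin{equation}\label{apriori}
\|\psi\|_{p+1}\leq C_p\|L\psi\|_p,\qquad\psi\in\cD,\quad p\in\nn .
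\end{equation}

For $\xi=(\xi_1,\dots,\xi_j)$ with $\xi_l=(k_l,i_l)\in\rr\times\{1,2\}$, set $\psi_\xi=\prod_la_{i_l}(k_l)\psi$ and $\epsilon(\xi)=\sum_l\epsilon(k_l)$. Then $\psi_\xi\in\cD$ for a.e.\ $\xi$, and
\[
\int(\psi_\xi|\psi'_\xi)\d\xi=(\psi|N^{(j)}\psi'),\qquad N^{(j)}:=N(N-1)\cdots(N-j+1).
\]
Define the finite quantities
\[
E_j=\int\|(K+\epsilon(\xi))^{1/2}\psi_\xi\|^2\d\xi,\qquad S_j=E_0+\dots+E_j,\qquad S_{-1}=0 .
\]
Since $K\geq c(N+1)$, we have $S_j\geq c_j\|\psi\|^2_{(j+1)/2}$. The Leibniz rule gives
\begin{equation}\label{pull}
\begin{aligned}
(L\psi)_\xi={}&(L+\epsilon(\xi))\psi_\xi+\theta\big((B\psi)_\xi-B\psi_\xi\big)\\
&+\sum_{\emptyset\neq I\subset\{1,\dots,j\}}\ \prod_{l\in I}(4\pi\epsilon(k_l))^{-1/2}\ Y_I\,\psi_{\xi_{I^c}},
\end{aligned}
\end{equation}
where $Y_I=\int g(x)\exp(-\i x\sum_{l\in I}k_l):\!(\prod_{l\in I}\partial_{i_l}P)(\varphi(x))\!:\d x$.

Take the scalar product of (\ref{pull}) with $\psi_\xi$ and integrate over $\xi$. The left side is bounded by $CS_j^{1/2}\|L\psi\|_{(j-1)/2}$. The first term on the right is at least $\delta E_j$.

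For $B=\dG(b)$, $a^*(c)$, $a(c)$, the integral $\int(\psi_\xi|B\psi_\xi)\d\xi$ is the expectation in $\psi$ of $\dG(b)(N-1)^{(j)}$, $a^*(c)N^{(j)}$, $N^{(j)}a(c)$ respectively. Each differs from $(\psi|N^{(j)}B\psi)$ by $O(\|\psi\|_{j/2}^2)$. So the second term, which is absent for $j=0$, is $O(S_{j-1})$.

For the term indexed by $I$ we use Lemma \ref{l:nelson} with $\tau=\epsilon(\xi)$, and $\epsilon(\xi)\geq\prod_{l\in I}\epsilon(k_l)^{1/|I|}$. By the Cauchy-Schwarz inequality this term is at most
\[
C\Big(\int\epsilon(k)^{-1-2\eta/|I|}\d k\Big)^{|I|/2}E_j^{1/2}E_{j-|I|}^{1/2}\leq C'S_j^{1/2}S_{j-1}^{1/2}.
\]
Altogether $S_j\leq C_j(\|L\psi\|^2_{(j-1)/2}+S_{j-1})$. By induction $S_j\leq C_j\|L\psi\|_{(j-1)/2}^2$, and $j=2p+1$ gives (\ref{apriori}).

Now $T_\theta=\one+\theta BK^{-1}$ is a norm continuous family of bounded operators on $\cH_p$. Applying (\ref{apriori}) to $\psi=K^{-1}\chi$ with $\chi\in\cH_\infty$, we obtain
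\[
\|\chi\|_p\leq\|T_\theta\chi\|_p+C\|K^{-1}\chi\|_{p+1}\leq C'\|T_\theta\chi\|_p
\]
uniformly in $\theta$. As $T_0=\one$, the method of continuity shows that $T_1$ is invertible on $\cH_p$ for each $p\in\nn$. The proposition follows, since $K+B=T_1K$ is symmetric on $\Dom K$ and has inverse $K^{-1}T_1^{-1}$.
\end{proof}

\subsection{Essential selfadjointness and the stability threshold}
\begin{theorem}\label{t:sa}
Let $v$ be admissible.
\begin{enumerate}
\item $H_0+Q(v)+H_I$ is essentially selfadjoint on $\cD$. Its closure $H(v)$ satisfies $\Dom H_1\subset\Dom H(v)$.
\item If $v$ is stable, $H(v)$ is bounded below and $\Dom H(v)=\Dom H_1$. For large $M$, $(H(v)+M)^{-1}$ is bounded from $\cH_p$ to $\cH_{p+1}$ for all $p\in\nn$.
\item If $v$ is not stable, then $\sigma(H(v))=\rr$.
\end{enumerate}
In particular $H(\lambda V)$ is bounded below if and only if $|\lambda|<\lc$.
\end{theorem}
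\begin{proof}
Write $H=H_0+Q(v)+H_I$ on $\cD$.

(1) We use a comparison operator in the manner of Faris and Lavine \cite{FL}. Let $(f_l)$ be a sequence of real Schwartz functions, dense in $L^2(\rr;\rr)$, and let $p_j(y)=\sum_{l\leq j}|\int f_l\varphi|^2$. If $\sup_jp_j(y)<\infty$, then $\varphi=0$ and $h_v(y)=\frac12\|\pi\|^2$. By Lemma \ref{l:pen}, $h_v+p_j$ is coercive for some $j$.

Let $A=\sum_{l\leq j}(\varphi_1(f_l)^2+\varphi_2(f_l)^2)$. By Props.\ \ref{p:low} and \ref{p:hoe}, for large $M$ the operator $L=H+A+M\geq1$ is essentially selfadjoint on $\cD$, with $N+1\leq CL$ and $\|\psi\|_1\leq C\|L\psi\|$. Hence $\|H\psi\|\leq C\|L\psi\|$. As $A$ is regular and commutes with $H_I$,
\[
\pm\i[H,L]=\pm\i[H_0+Q(v),A]\leq C(N+1)\leq C'L
\]
as forms on $\cD$. Nelson's commutator theorem \cite[Thm.\ X.37]{RS} gives essential selfadjointness. The inclusion of domains holds because $Q(v)$ is $H_1$-bounded.

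(2) Apply Props.\ \ref{p:low} and \ref{p:hoe} to $B=Q(v)$.

(3) For a Schwartz function $\varphi$, the coherent state centered at $(\varphi,\i v\varphi)$ belongs to $\cD$ and has energy ${\mathcal E}(\varphi)$. By Lemma \ref{l:unb}, $H(v)$ is unbounded below. It remains to show that $E+e\in\sigma(H(v))$ if $E\in\sigma(H(v))$ and $e\geq m$.

By (\ref{Q}), $H=\dG(\omega_v)+Y$, where $Y$ is a Wick polynomial with $L^2$ kernels. Take normalized Schwartz functions $F_j$, tending weakly to $0$, with $(\omega_v-e)F_j\to0$. For $\psi\in\cD$,
\[
(H-E-e)a^*(F_j)\psi=a^*(F_j)(H-E)\psi+a^*((\omega_v-e)F_j)\psi+[Y,a^*(F_j)]\psi .
\]
The last two terms tend to $0$, since the contraction of an $L^2$ kernel with $F_j$ tends to $0$ in $L^2$. Moreover $\|a^*(F_j)\chi\|\to\|\chi\|$ for $\chi\in\cH_\infty$. Taking for $\psi$ approximate eigenvectors, which is possible by (1), we get $E+e\in\sigma(H(v))$.
\end{proof}

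\begin{remark}\label{r:compare}
If $|\lambda|<\lambda_{\rm quant}$, then $H_0+\lambda Q(V)$ is bounded below \cite[Lemma 3.2]{G}. Testing on large coherent states gives $h_{\lambda V}\geq0$, so $\lambda_{\rm quant}\leq\lambda_{\rm cl}$. Clearly $\lambda_{\rm cl}\leq\lc$. If equality held for some $V\neq0$, a minimizer in (\ref{lc}) would solve $(\epsilon^2-\lc^2V^2)u=0$ on $\rr$. This was excluded in the proof of Lemma \ref{l:unb}.
\end{remark}

\section{Spectral and scattering theory}
\subsection{Abstract QFT Hamiltonians}
Let $H$ and $\omega$ be selfadjoint on $\cH$ and $\ch$. Let $\ch_{\rm c}$ be the continuous spectral subspace of $\omega$, and put $F_t=\e^{-\i t\omega}F$.

\begin{definition}\label{d:ac}
The pair $(H,\omega)$ is \emph{asymptotically complete} if the asymptotic Weyl operators
\[
W^\pm(F)={\rm s-}\!\!\lim_{t\to\pm\infty}\e^{\i tH}W(F_t)\e^{-\i tH},\qquad F\in\ch_{\rm c},
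\]
exist, and the formula $\Omega^\pm(\psi\otimes W(F)\Omega)=W^\pm(F)\psi$ defines unitary wave operators $\Omega^\pm:\cH_{\rm pp}(H)\otimes\Gamma_{\rm s}(\ch_{\rm c})\to\cH$.
\end{definition}

The $W^\pm$ are then CCR representations of Fock type, whose vacua are the bound states of $H$. Since $\e^{-\i tH}W^\pm(F)=W^\pm(F_t)\e^{-\i tH}$, one also has
\begin{equation}\label{inter}
H\Omega^\pm=\Omega^\pm\big(H_{|\cH_{\rm pp}(H)}\otimes\one+\one\otimes\dG(\omega_{|\ch_{\rm c}})\big).
\end{equation}

Decreasing $s$, we assume from now on that $1<s\leq\min(1+\mu,\frac32)$. Let $\cW$ be the space of Wick polynomials all of whose kernels satisfy $\langle x_i\rangle^sw(x_1,\dots,x_r)\in L^2$ for each $i$. It contains $H_I$, see \cite[Subsect.\ 6.3]{DG} and \cite[Subsect.\ 5.1]{G}. It also contains the quadratic Wick polynomials with kernels in $\OpS^{-2-\mu,-1}$.

Let $\cS\subset\ch$ be the Schwartz space, and let $\sa=\frac12(x\epsilon'(D)+\epsilon'(D)x)$. Given $\omega:\cS\to\cS$, we say that $b:\cS\to\cS$ has \emph{order} $p$ if
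\[
\x^{-t}\big({\rm ad}_{\x}^i{\rm ad}_\omega^jb\big)\x^{t-p+j}\quad\text{is bounded for all }i,j\in\nn,\ t\in\rr .
\]
We quote \cite[Thms.\ 4.1 and 7.1]{GP}, with hypotheses somewhat stronger than those of \cite[Sect.\ 3]{GP}.

\begin{theorem}[G\'erard-Panati]\label{t:GP}
Let $\omega$ be selfadjoint on $\ch$ with $\sigma_{\rm ess}(\omega)=[m_\infty,+\infty[$, and let $Y\in\cW$ be symmetric. Assume:
\begin{itemize}
\item[(A1)] $\inf\sigma(\omega)>0$, $\omega\cS\subset\cS$, $\cS$ is a core for $\omega$ and $\omega^2$, and $\x^{-t}\omega^{-t}$ is compact for $t>0$. The operator $\sa$ has order $1$, the commutators $[\omega,\x]$ and $[\omega,\sa]$ have order $0$, and $[\omega,[\omega,\x]]$ has order less than $-1$.
\item[(A2)] $\omega$ is of class $C^\infty(\sa)$. The best constant in the Mourre estimate modulo compact operators is non-negative at all energies, and positive outside a finite set.
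\item[(A3)] There is an operator $\omega_\infty$ without eigenvalues, satisfying (A1) and (A2), such that $\omega-\omega_\infty$ and $[\omega-\omega_\infty,\sa]$ have negative order.
\item[(A4)] For $F$ in a dense subspace of $\ch_{\rm c}$ there is $\eta>0$ such that $\|\one(\x\leq\eta|t|)F_t\|=O(t^{-2})$.
\item[(A5)] $\dG(\omega)+Y$ is essentially selfadjoint and bounded below on the intersection of the two domains, with closure $\tilde H$. For large $M$ and each $p\in\nn$, $(\tilde H+M)^{-1}$ is bounded from $\cH_p$ to $\cH_{p+1}$, and $N^p\dG(\omega)(\tilde H+M)^{-p'}$ is bounded for some $p'$.
\end{itemize}
Then $\sigma_{\rm ess}(\tilde H)=[\inf\sigma(\tilde H)+m_\infty,+\infty[$, and $(\tilde H,\omega)$ is asymptotically complete.
\end{theorem}

This theorem cannot be applied to $H(v)$ directly. The operator $\omega_v$ need not be positive, and for $\mu\leq\frac12$ the term $\Pi(J\rho)$ need not belong to $\cW$ for any $s>1$. We treat these two points in turn.

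\subsection{The one-particle Hamiltonian}
\begin{lemma}\label{l:one}
The projection $\Pi_-=\one(\omega_v\leq0)$ has finite dimensional range contained in $\cS$. For large $M$, the operator $\omega=\omega_v+M\Pi_-$ satisfies (A1)--(A4). It has the same continuous subspace as $\omega_v$ and coincides with $\omega_v$ there. Its singular continuous spectrum is empty.
\end{lemma}
\begin{proof}
Put $\omega_\infty=\epsilon+Jv_\infty\geq m-|v_\infty|>0$. The rank of $\Pi_-$ is finite because $\inf\sigma_{\rm ess}(\omega_v)>0$. An eigenvector with eigenvalue $E\leq0$ is fixed by $-(\omega_\infty-E)^{-1}J(v-v_\infty)\in\OpS^{-\mu,-1}$, so it lies in $\cS$. For large $M$ we thus have $\inf\sigma(\omega)>0$ and $\omega-\omega_\infty\in\OpS^{-\mu,0}$.

All operators considered commute with $J$, so the scalar calculus applies. Since $\omega\in\OpS^{0,1}$, elements of $\OpS^{p,0}$ have order $p$. Also $\Dom\omega^j=H^j(\rr;\cc^2)$ for $j=1,2$. This gives (A1) and the order conditions in (A3), except for the double commutator. Modulo $\OpS^{-1,0}$, the operator $\i[\omega,\x]$ has symbol $\epsilon'(k)x/\x$. Because $(x/\x)'=\x^{-3}$, its commutator with $\omega_\infty$ is in $\OpS^{-2,0}$. Its commutator with $\omega-\omega_\infty$ is in $\OpS^{-1-\mu,0}$. This proves (A1), for $\omega$ and for $\omega_\infty$.

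The group $\e^{\i t\sa}$ preserves $\cS$, and all iterated commutators of $\omega$ with $\sa$ are bounded. We have $\i[\omega_\infty,\sa]=1-m^2\epsilon^{-2}$, while $[\omega-\omega_\infty,\sa]$ and $\chi(\omega)-\chi(\omega_\infty)$ are compact for $\chi\in C_0^\infty(\rr)$. This proves (A2), with thresholds $m\pm v_\infty$, and completes (A3). By Mourre theory there is no singular continuous spectrum, and the thresholds and eigenvalues form a closed countable set.

For (A4) it suffices to take $F\in\chi(\omega)\cS$, with $\chi$ supported in an interval where the strict Mourre estimate holds. The minimal escape velocity bound \cite[Thm.\ 1.1]{HSS} then gives $\|\one(|\sa|\leq\vartheta|t|)F_t\|=O(|t|^{-\infty})$ for some $\vartheta>0$. The functions $\epsilon'$ and $\epsilon''$ are holomorphic and bounded in $|{\rm Im}\,k|\leq m/2$. Therefore
\[
\|\e^{\kappa'|x|}\sa\,\e^{-\kappa|x|}\|\leq C(\kappa-\kappa')^{-1},\qquad0\leq\kappa'<\kappa\leq m/2 .
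\]
Iterating gives $\|\sa^j\e^{-m|x|/2}\|\leq(Cj)^j$, so $\e^{c|\sa|}\e^{-m|x|/2}$ is bounded for some $c>0$. Hence $\|\one(\x\leq\eta|t|)\one(|\sa|>\vartheta|t|)\|$ decays exponentially if $\eta$ is small. This proves (A4).
\end{proof}

\subsection{Removal of the long-range pair creation term}
Set
\[
c=-\tfrac12J\epsilon^{-1/2}\rho\,\epsilon^{-1/2}\in\OpS^{-1-\mu,-2},\qquad U_t=\e^{\i t\Pi(-\i c)},\qquad U=U_1 .
\]
The generator is regular, so $U_t$ preserves $\cD$ and all $\cH_p$. One has
\begin{equation}\label{bog}
U_t^{-1}a^*(F)U_t=a^*(p_tF)+a(q_t\overline F),
\end{equation}
where
\[
p_t=\sum_{j\geq0}\frac{t^{2j}}{(2j)!}(c\overline c)^j,\qquad q_t=\sum_{j\geq0}\frac{t^{2j+1}}{(2j+1)!}(c\overline c)^jc .
\]

\begin{lemma}\label{l:bog}
On $\cD$, the operator $U^{-1}H(v)U-\dG(\omega_v)$ is an element of $\cW$.
\end{lemma}
\begin{proof}
Let ${\mathcal B}$ be the Banach algebra of Hilbert-Schmidt operators $b$ such that $\x^sb$ and $b\x^s$ are bounded. It is stable under transposition and conjugation. It contains $\OpS^{-1-\mu,-1}$, hence $p_t-\one$ and $q_t$. A product of \emph{two} elements of ${\mathcal B}$ remains Hilbert-Schmidt after multiplication by $\x^s$ on either side. It is thus an allowed kernel for $\cW$.

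Substitute (\ref{bog}) into a Wick monomial and restore the normal order. The new kernels are obtained by applying $p_t$, $q_t$ or their conjugates in each variable, and by contracting pairs of variables. Each contraction involves a factor $q_t$, so it is a pairing with an $L^2$ kernel. As $p_t$ and $q_t$ are bounded on $\ch$ and on $\x^{-s}\ch$, we get
\begin{equation}\label{W}
U_t^{-1}\cW U_t\subset\cW,\qquad U_t^{-1}\Pi(b)U_t-\Pi(b)\in\cW\quad\text{for }b=b^{\sf T}\in{\mathcal B}.
\end{equation}
The kernels depend continuously on $t$ in the weighted norms.

Next, $\i[\dG(\omega_v),\Pi(-\i c)]=\Pi(c')$, where
\[
c'=\omega_vc+c\,\omega_v^{\sf T}=\epsilon c+c\epsilon+J[v,c]=-J\rho\mod\OpS^{-2-\mu,-1}.
\]
By (\ref{Q}), $H(v)=\dG(\omega_v)+\Pi(J\rho)$ modulo $\cW$. Using (\ref{duh}) and (\ref{W}), we obtain modulo $\cW$
\begin{align*}
U^{-1}H(v)U&\equiv\dG(\omega_v)+\int_0^1U_t^{-1}\Pi(c')U_t\,\d t+U^{-1}\Pi(J\rho)U\\
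&\equiv\dG(\omega_v)+\Pi(c'+J\rho)\equiv\dG(\omega_v).\qedhere
\end{align*}
\end{proof}

\subsection{HVZ theorem and asymptotic completeness}
\begin{theorem}\label{t:main}
Let $v$ be admissible and stable. Then
\[
\sigma_{\rm ess}(H(v))=[\inf\sigma(H(v))+m-|v_\infty|,+\infty[\,,
\]
so that $H(v)$ has a ground state, and $(H(v),\omega_v)$ is asymptotically complete. In particular this holds for $v=\lambda V$, for all $\mu>0$ and all $|\lambda|<\lc$.
\end{theorem}
\begin{proof}
Let $\omega$ be as in Lemma \ref{l:one}, and let $\tilde H=U^{-1}H(v)U$. Since $\dG(\Pi_-)\in\cW$, Lemma \ref{l:bog} gives $\tilde H=\dG(\omega)+Y$ on $\cD$, with $Y\in\cW$ symmetric and of degree at most $2n$.

By Thm.\ \ref{t:sa}, $\tilde H$ is bounded below, $\cD$ is a core for it, and $(\tilde H+M)^{-1}$ maps $\cH_p$ to $\cH_{p+1}$. If $\psi\in\Dom\tilde H^{p+n}$, then $\psi\in\cH_{p+n}$. Testing against $\cD$ gives $\dG(\omega)\psi=\tilde H\psi-Y\psi\in\cH_p$. This proves (A5), so Thm.\ \ref{t:GP} applies to $(\tilde H,\omega)$. The formula for the essential spectrum follows.

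Let $F\in\ch_{\rm c}$. By (\ref{bog}), $U^{-1}W(F_t)U=W(p_1F_t+q_1\overline{F_t})$. The operators $p_1-\one$ and $q_1$ are compact and $F_t\to0$ weakly, so $\|p_1F_t+q_1\overline{F_t}-F_t\|\to0$. We recall the standard estimate
\begin{equation}\label{weyl}
\|(W(G)-W(G'))\psi\|\leq C(1+\|G\|+\|G'\|)\|G-G'\|\,\|\psi\|_{1/2}.
\end{equation}
For $\psi\in\Dom\tilde H$ we have $\sup_t\|\e^{-\i t\tilde H}\psi\|_{1/2}<\infty$. It follows that the asymptotic Weyl operators of $(H(v),\omega_v)$ exist and equal $U\tilde W^\pm(F)U^{-1}$. Its wave operators are therefore $U\tilde\Omega^\pm(U^{-1}\otimes\one)$, which are unitary.
\end{proof}

\begin{theorem}\label{t:gauge}
Let $P$ be gauge invariant, and let $v$ and $v-\nu$ be admissible, with $\nu\in\rr$. Then $(H(v),\omega_v)$ is asymptotically complete if and only if $(H(v-\nu),\omega_{v-\nu})$ is. Consequently $(H(\lambda V),\omega_{\lambda V})$ is asymptotically complete for all $|\lambda|<\lambda_*$.
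\end{theorem}
\begin{proof}
The total charge $Q(1)=\dG(J)$ has integer spectrum and generates the rotations of $(\varphi_1,\varphi_2)$. These preserve $\cD$ and commute with $H(v)$. The generator of $\e^{\i t\nu Q(1)}\e^{-\i tH(v)}$ agrees with $H(v-\nu)$ on $\cD$, so Thm.\ \ref{t:sa} (1) gives
\[
\e^{-\i tH(v-\nu)}=\e^{\i t\nu Q(1)}\e^{-\i tH(v)} .
\]
Likewise $\e^{-\i t\omega_{v-\nu}}=\e^{\i t\nu J}\e^{-\i t\omega_v}$. Hence the spaces $\cH_{\rm pp}$ and $\ch_{\rm c}$, and the operators $\e^{\i tH}W(F_t)\e^{-\i tH}$, are the same for both pairs. The last assertion follows from (\ref{lstar}) and Thm.\ \ref{t:main}.
\end{proof}

\begin{remark}
If $\mu>1$, the resolvents of $\omega_{\lambda V}$ and $\epsilon$ differ by a trace class operator. The one-particle wave operators are then unitary from $\ch$ to $\ch_{\rm c}$. By (\ref{weyl}), one can replace $\omega_{\lambda V}$ by $\epsilon$ in Thms.\ \ref{t:main} and \ref{t:gauge}. This gives the statements of \cite[Sect.\ 5]{G} with $\lambda_{\rm quant}$ replaced by $\lc$. For gauge invariant $P$, the scattering statements hold with $\lambda_{\rm quant}$ replaced by $\lambda_*$.
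\end{remark}

\section{Failure of asymptotic completeness}
\begin{theorem}\label{t:fail}
Let $v$ be admissible and not stable, and assume (SW). Then $\sigma(H(v))=\rr$, and the spectrum is purely absolutely continuous on some half-line $]-\infty,E_0[$. In particular no unitary operator satisfies (\ref{inter}) for $(H(v),\omega_v)$, and asymptotic completeness fails.
\end{theorem}
\begin{proof}
Write $H=H(v)$. By Thm.\ \ref{t:sa}, $\sigma(H)=\rr$. If $H$ has no eigenvalue below $E_0$, the asymptotic Hamiltonian in (\ref{inter}) is bounded below by $E_0$. So it suffices to prove the absolute continuity.

\emph{Step 1: a positive commutator.} Take $l_j,c_j$ from Prop.\ \ref{p:lyap}. Let $\phi_j',\phi_j''$ be the field operators corresponding to the real and imaginary parts of $l_j$. They are real linear combinations of $\varphi_i(f)$ and $\pi_i(f)$ with $f\in C_0^\infty(Z)$. They commute with $H_I$, because
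\[
[\pi_i(f),H_I]=-\i\int fg:\!\partial_iP(\varphi)\!:\d x=0 .
\]
Their Heisenberg derivatives are therefore the fields corresponding to $\dot l_j$. Set
\[
A=\sum_jc_j(\phi_j'^2+\phi_j''^2),\qquad H^{(0)}=H,\qquad H^{(j+1)}=\i[H^{(j)},A].
\]
Then $A\in\cQ$ is regular, and $H^{(j)}\in\cQ$ for $j\geq1$. The symbol $h$ of $H_0+Q(v)+H^{(1)}$ is the form in Prop.\ \ref{p:lyap}. For $\varphi\in H^1_0(Z)$ we have $h(\varphi,\pi)=h(\varphi,\one_Z\pi)+\frac12\|\one_{\supp g}\pi\|^2$. Thus Prop.\ \ref{p:low} applies, and for some $\delta>0$ and $E_1\in\rr$
\begin{equation}\label{pos}
H+H^{(1)}\geq\delta(N+1)+E_1 .
\end{equation}
This holds on $\cD$, and by density on $\Dom H_1$.

\emph{Step 2: regularization.} Since $H$ need not control $N$, we cannot apply (\ref{pos}) to its eigenvectors. Let
\[
R_\tau=(\one+\i\tau A)^{-1}=\int_0^\infty\e^{-t}\e^{-\i t\tau A}\d t,\qquad|\tau|\leq\alpha,
\]
with $\alpha>0$ small. By Lemma \ref{l:group}, the $R_\tau$ are uniformly bounded on $\cH_p$ for $|p|\leq1$. By (\ref{duh}), for $\psi\in\cD$ the vector $H_1\e^{\i tA}\psi=(H-Q(v))\e^{\i tA}\psi$ is continuous in $t$ and $O(\e^{C|t|})$, with $C$ independent of $\psi$. Hence $R_\tau\cD\subset\Dom H_1$. The Laplace transform of (\ref{duh}) gives
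\begin{equation}\label{res}
R_\tau H^{(j)}=H^{(j)}R_\tau+\tau R_\tau H^{(j+1)}R_\tau,
\end{equation}
on $\cD$ for $j=0$ and on $\cH_1$ for $j\geq1$.

Consider the bounded selfadjoint operator
\[
A_\alpha=\alpha^{-1}\arctan(\alpha A)=\frac1{2\alpha}\int_{-\alpha}^\alpha AR_\tau\,\d\tau .
\]
As $\i AR_\tau=(\one-R_\tau)/\tau$, (\ref{res}) gives, for $\psi\in\cD$ and $E\in\rr$,
\begin{equation}\label{vir}
2\re((H-E)\psi|\i A_\alpha\psi)=(\psi|T\psi),\qquad T:=\frac1{2\alpha}\int_{-\alpha}^\alpha R_\tau H^{(1)}R_\tau\,\d\tau .
\end{equation}
Using (\ref{res}) twice, we have $R_\tau H^{(1)}R_\tau=H^{(1)}R_\tau^2+\tau H^{(2)}R_\tau^3+\tau^2R_\tau H^{(3)}R_\tau^3$. The first two terms can be integrated explicitly, and
\begin{align*}
T={}&H^{(1)}R_{-\alpha}R_\alpha+\frac\alpha2H^{(2)}R_{-\alpha}(R_\alpha-R_{-\alpha})R_\alpha\\
&+\frac1{2\alpha}\int_{-\alpha}^\alpha(\tau R_\tau)H^{(3)}R_\tau^2(\tau R_\tau)\,\d\tau .
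\end{align*}
We insert the identities
\[
H^{(j)}R_{-\alpha}=R_{-\alpha}(H^{(j)}+\alpha H^{(j+1)}R_{-\alpha}),\qquad
\tau R_\tau=R_{\pm\alpha}(\tau R_\tau\pm\alpha(\one-R_\tau)).
\]
They give $T=R_\alpha^*(H^{(1)}+O(\alpha))R_\alpha$, where $O(\alpha)$ refers to the norm of $B(\cH_{1/2},\cH_{-1/2})$.

\emph{Step 3: conclusion.} Put $\chi=R_\alpha\psi$. By (\ref{res}) with $j=0$,
\[
(\chi|R_\alpha(H-E)\psi)=(\chi|(H-E)\chi)+O(\alpha)\|\chi\|_{1/2}^2 .
\]
Adding this to (\ref{vir}), we obtain
\[
(\chi|(H+H^{(1)}-E)\chi)-C\alpha\|\chi\|_{1/2}^2\leq(1+\pi/\alpha)\|(H-E)\psi\|\,\|\psi\|,
\]
with $C$ independent of $\alpha$ and $E$. Fix $\alpha$ with $C\alpha\leq\delta$. Then (\ref{pos}) yields
\[
(E_1-E)\|R_\alpha\psi\|^2\leq(1+\pi/\alpha)\|(H-E)\psi\|\,\|\psi\| .
\]
By Thm.\ \ref{t:sa} (1) this extends to all $\psi\in\Dom H$. Let $E_0=E_1-1$. For a bounded interval $I\subset\,]-\infty,E_0[$, we choose $E\in I$ and find $\|R_\alpha\one_I(H)\|^2\leq(1+\pi/\alpha)|I|$. So the spectral measures of all vectors in the dense subspace ${\rm Ran}\,R_\alpha^*$ are absolutely continuous on $]-\infty,E_0[$.
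\end{proof}

\begin{corollary}\label{c:sharp}
\begin{enumerate}
\item Let $g,V$ be as in Lemma \ref{l:odd}. For any $P$, asymptotic completeness holds for $|\lambda|<\lc$ and fails for $\lc<|\lambda|<\lc+\delta$.
\item Let $g,V$ be as in Lemma \ref{l:coul}, and let $P$ be gauge invariant. Then $\lc<\lambda_*<\infty$. Asymptotic completeness holds for $|\lambda|<\lambda_*$ and fails for all $|\lambda|>\lambda_*$ with $|\lambda|\notin\Lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
The positive statements are Thms.\ \ref{t:main} and \ref{t:gauge}. In (1), apply Thm.\ \ref{t:fail}, using (\ref{stab}). In (2), the potential $\lambda V-\nu$ given by Lemma \ref{l:coul} satisfies (SW), and it is not stable since $|\lambda|>\lambda_*$. We conclude by Thms.\ \ref{t:fail} and \ref{t:gauge}.
\end{proof}

\end{document}
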